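\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FSop}{\mathbf{FS}^{\mathrm{op}}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of stability for Deligne--Mumford compactifications]
{A short proof of stability in the homology of Deligne--Mumford compactifications}
\author{Claude}
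\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tosteson proved that the $\FSop$ module $n\mapsto H_i(\Mb_{g,n},\Q)$ is a
subquotient of an extension of modules finitely generated in degree
$O(g^2i^2)$. We give a short proof that the module itself is finitely
generated in degree $\le\max(3,\lfloor 3i/2\rfloor+1)$, for every $g$. The
proof attaches an integer to each homology class, shows that it is
subadditive under gluing, and inducts over boundary divisors. The bound is
attained in genus $0$ for every even $i$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mb_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$
marked points. For fixed $g$ and $i$, Tosteson \cite{To} showed that the
$\bS_n$ representations $H_i(\Mb_{g,n},\Q)$ form a single finitely generated
algebraic object, and deduced constraints on their growth and their
irreducible constituents.

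This note gives a simpler proof of his theorem, with a better constant. Its
consequences are those of \cite[Theorem 1.1]{To}, with a polynomial of order
$g^2i^2$ replaced by a bound that is linear in $i$ and independent of $g$.

\begin{thm}\label{hilbert}
Fix $g,i\in\N$ and put $C=\max(3,\lfloor 3i/2\rfloor+1)$.
\begin{enumerate}
\item The series $\sum_n\dim H_i(\Mb_{g,n},\Q)\,t^n$ is a rational function
with poles in $\{1,1/2,\dots,1/C\}$. Thus for large $n$ the dimension equals
$\sum_{j=1}^Cp_j(n)j^n$, for some polynomials $p_j$.
\item Every irreducible constituent of $H_i(\Mb_{g,n},\Q)$ is indexed by a
partition with at most $C$ parts.
\item For a fixed partition $\lambda$, the multiplicity of
$(n-|\lambda|,\lambda_1,\lambda_2,\dots)$ in $H_i(\Mb_{g,n},\Q)$ is
$O(n^{C-1})$.
\end{enumerate}
\end{thm}

\subsection{Main Result}

Write $[n]=\{1,\dots,n\}$, and let $\FS$ have the sets $[n]$ as objects and
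surjections as morphisms. An \emph{$\FSop$ module} $V$ assigns a vector space
$V_n$ to each $n$ and, functorially, a linear map $f^*\colon V_m\to V_n$ to
each surjection $f\colon[n]\to[m]$. It is \emph{finitely generated in degree
$\le C$} if some finite set of elements of $V_0,\dots,V_C$ lies in no proper
submodule. Attaching rational curves at marked points makes
$n\mapsto H_i(\Mb_{g,n},\Q)$ an $\FSop$ module, as we recall in
\S\ref{action}.

\begin{thm}\label{main}
For all $g,i\in\N$, the $\FSop$ module $n\mapsto H_i(\Mb_{g,n},\Q)$ is
finitely generated in degree $\le C=\max(3,\lfloor 3i/2\rfloor+1)$.
\end{thm}

\begin{rmk}[Comparison with the original statement]
The main theorem of \cite{To} says that this module is a subquotient of an
extension of modules finitely generated in degree at most
\[
p(g,i)=8g^2i^2+29g^2i+16gi^2+21g^2+10gi-6g .
\]
For $g\ge1$ we have $p(g,i)\ge39i+15>C$, so Theorem \ref{main} implies that
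statement, with no need for subquotients or extensions. For $g=0$ the
constant $p(0,i)=0$ needs correcting: a module generated in degree $0$
vanishes on nonempty sets, while $H_0(\Mb_{0,3},\Q)\ne0$. Theorem \ref{main}
supplies a valid constant in this case too. It also confirms the expectation
in \cite[\S7.1]{To} that a linear bound holds.
\end{rmk}

\subsection{Stability}

Let $\Res_N$ denote restriction of $\FSop$ modules to sets of size at most
$N$, and let $\Ind_N$ be its left adjoint. We recover Tosteson's result that
finitely many of the homology groups, with the maps between them, determine
the rest.

\begin{thm}\label{stability}
Fix $g,i\in\N$ and let $V_n=H_i(\Mb_{g,n},\Q)$. For $N$ large, the counit
$\Ind_N\Res_NV\to V$ is an isomorphism.
\end{thm}

\begin{notation}
Coefficients are always rational. Moduli spaces are coarse moduli spaces over
$\CC$, and varieties may be reducible.
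\end{notation}

\subsection{Relation to other work}

The proof in \cite{To} constructs a coarsening of the stratification by
stable graphs, identifies its strata by deformation theory, and makes $\FSop$
act on the resulting spectral sequence. It then uses generators for the
homology of $\Mb_{0,n}$ and two counting lemmas for graphs. Finite generation
follows from the Noetherian property of $\FSop$, due to Sam and Snowden
\cite{SS}. The proof of Theorem \ref{main} needs none of these steps. It does
keep three ideas from \cite{To}: the use of purity, the projection to
$\M_{g,1}$, and the use of the connectedness of $\Mb_{0,4}$ (the WDVV
relation) to bring two marked points together.

Induction over boundary divisors is the method of Arbarello and Cornalba
\cite{AC}, and our Proposition \ref{boundary} is not new. For $g\ge1$ it
follows from \cite[Lemma 2.6]{AC} and Harer's vanishing theorem \cite{Ha},
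and for $g=0$ from Keel's theorem \cite{Ke}. We prove it directly from the
general properties of weights, without these results. The argument adapts
that of \cite{AC}, and compares $\M_{g,n}$ with a fiber power of the
universal curve, as is done for instance by Canning, Larson and Payne
\cite{CLP}.

Those authors prove a different finite generation theorem by boundary
induction, in which products, forgetful pullbacks and all gluing maps are
allowed. Chen \cite{Ch} gives another approach to Tosteson's finite
generation theorem. It rests on his earlier work on systolic Morse functions
and their indices and, as he notes, gives a weaker range than \cite{To}.

What we add is the invariant of Definition \ref{coldef} and its
subadditivity, Lemma \ref{gluing}.

\subsection{Heuristic for Theorem \ref{main}}

If a class has the form $f^*c$ with $f\colon[n]\to[m]$, we may view $f$ as a
coloring of the marked points with $m$ colors, in which any two points of the
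same color can be made to collide. Such colorings survive gluing. When two
curves are joined at a node, the colors of the two branches can even be
merged, so the number of colors minus one is subadditive. Homological degree
is additive. A linear inequality between the two therefore only has to be
checked for classes that do not come from gluing. For those, $n$ is small
compared with $i$, and each point can have its own color. The slope $3/2$
comes from the fundamental class of $\Mb_{0,4}$, which has degree $2$ and
needs $4$ colors.

\subsection{Structure of the paper}

We recall the module structure in \S\ref{action}. Colorings are studied in
\S\ref{colors}, and \S\ref{homology} shows that classes of low degree come
from gluing. The theorems are proved in \S\ref{proof}. Section \ref{further},
on which nothing else depends, discusses sharpness.

\section{The Action of $\FSop$}\label{action}

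Let $X$ be a finite set with $2g-2+|X|>0$, and let $\Mb_{g,X}$ be the moduli
space of stable genus $g$ curves marked by $X$. We use the following standard
facts \cite{DM,Kn}. The space $\Mb_{g,X}$ is a connected projective variety
of dimension $3g-3+|X|$ with finite quotient singularities. Its boundary
$\Mb_{g,X}-\M_{g,X}$ is the union of the images of the finitely many
\emph{gluing maps}
\begin{align}
\xi&\colon\Mb_{g-1,X\sqcup\{x,y\}}\longrightarrow\Mb_{g,X},\label{nonsep}\\
\xi&\colon\Mb_{g_1,X_1\sqcup\{x\}}\times\Mb_{g_2,X_2\sqcup\{y\}}
\longrightarrow\Mb_{g,X},\label{sep}
\end{align}
which identify $x$ with $y$. Here $g=g_1+g_2$ and $X=X_1\sqcup X_2$. Every
moduli space on the left has smaller dimension than $\Mb_{g,X}$.

The action defined in \cite{To} is as follows. Let $f\colon[n]\to[m]$ be a
surjection. For each $j$ with $|f^{-1}(j)|\ge2$, fix a stable genus $0$ curve
marked by $f^{-1}(j)\sqcup\{*\}$, and attach it along $*$ to the $j$th marked
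point. Relabel the other marked points by their preimages. This gives a map
$\Mb_{g,m}\to\Mb_{g,n}$, and $f^*$ is the induced map on homology. It does
not depend on the choices, because the spaces $\Mb_{0,k}$ are connected. A
composite of two such attaching maps is another one, so we obtain an $\FSop$
module. Its value is taken to be $0$ when $2g-2+n\le0$.

\begin{defn}
A \emph{tripod} of a stable curve is an irreducible component isomorphic to
$\PP^1$ with exactly three special points (nodes or marked points). For
distinct $a,b\in X$, let $D_{ab}\subset\Mb_{g,X}$ be the set of curves in
which $a$ and $b$ lie on the same tripod. A class in $H_i(\Mb_{g,X})$ is
\emph{supported on $D_{ab}$} if it lies in the image of $H_i(D_{ab})$.
\end{defn}

If $(g,|X|)=(0,3)$, then $D_{ab}$ is all of $\Mb_{g,X}$, a point. Otherwise
the third special point $s$ of the tripod is a node. Attaching the tripod at
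$s$ is then a continuous bijection of compact Hausdorff spaces, and so a
homeomorphism
\begin{equation}\label{tripod}
\Mb_{g,(X-\{a,b\})\sqcup\{s\}}\xrightarrow{\ \sim\ }D_{ab}.
\end{equation}
Hence, for $(g,n)\neq(0,3)$, the classes on $\Mb_{g,n}$ supported on $D_{ab}$
are exactly those in the image of $f^*$, where $f\colon[n]\to[n-1]$ is a
surjection with $f(a)=f(b)$.

\section{Bounding Colors}\label{colors}

\begin{defn}\label{coldef}
Let $c\in H_i(\Mb_{g,X})$. A coloring of the set $X$ is \emph{admissible for
$c$} if $c$ is supported on $D_{ab}$ for every two distinct points $a,b$ of
the same color. Let $\col(c)$ be the least number of colors in an admissible
coloring.
\end{defn}

Giving each point its own color is always admissible, so $\col(c)\le|X|$.

\begin{lem}\label{gluing}
For the gluing maps \eqref{nonsep} and \eqref{sep} respectively, and any
homogeneous homology classes $c,c_1,c_2$ on the moduli spaces being glued,
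\[
\col(\xi_*c)\le\col(c),\qquad
\col\bigl(\xi_*(c_1\times c_2)\bigr)\le\col(c_1)+\col(c_2)-1 .
\]
\end{lem}

\begin{proof}
A tripod carrying two points $a,b\in X$ carries at most one of $x,y$, so it
is still a tripod after gluing. Therefore:
\begin{itemize}
\item[$(*)$] if $a,b\in X$ and $c$ (respectively $c_1$ or $c_2$) is supported
on $D_{ab}$, then so is $\xi_*c$ (respectively $\xi_*(c_1\times c_2)$).
\end{itemize}
The first inequality follows by restricting an admissible coloring to $X$.

For the second, take minimal admissible colorings for $c_1$ and $c_2$. Name
the colors so that $x$ and $y$ have the same color and no other color is used
on both sides. This colors $X$ with at most $\col(c_1)+\col(c_2)-1$ colors.
We check that the coloring is admissible for $\xi_*(c_1\times c_2)$.

Let $a\ne b$ have the same color. If they lie on the same side, apply $(*)$.
Otherwise, say $a\in X_1$ and $b\in X_2$. Their color is then that of $x$ and
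$y$, so $c_1\times c_2$ comes from the homology of $D_{ax}\times D_{by}$. It
is enough to show that the restriction of $\xi$ to this product is homotopic
to a map into $D_{ab}$.

Let $s$ and $t$ be the third special points of the tripods through $a,x$ and
through $b,y$. After gluing, these two tripods form the nodal curve
$E_0=(as\,|\,bt)$ in $\Mb_{0,\{a,b,s,t\}}$. Substituting an arbitrary stable
curve $E$ for $E_0$ defines a map
\[
\Phi\colon D_{ax}\times D_{by}\times\Mb_{0,\{a,b,s,t\}}\longrightarrow\Mb_{g,X}.
\]
It is continuous, since under \eqref{tripod} it is the map that glues $E$ to
the other two curves at $s$ and $t$. (If a factor in \eqref{sep} is
$\Mb_{0,3}$, then the corresponding point $s$ or $t$ belongs to $X$, and
nothing is glued there.) Now $\Phi(-,-,E_0)$ is the restriction of $\xi$,
while for $E_1=(ab\,|\,st)$ the map $\Phi(-,-,E_1)$ lands in $D_{ab}$. A path
from $E_0$ to $E_1$ in $\Mb_{0,4}\cong\PP^1$ gives the homotopy.
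\end{proof}

\section{Preliminaries on homology}\label{homology}

We need three general facts from Deligne's mixed Hodge theory
\cite[\S\S8.2--8.3]{De}.
\begin{itemize}
\item[(W1)] For any variety $Z$, the group $H^k_c(Z)$ has a mixed Hodge
structure of weights $\le k$. Proper pullbacks, and the maps in the long
exact sequence of an open subvariety and its complement, are morphisms of
mixed Hodge structures.
\item[(W2)] If $Z$ is projective with finite quotient singularities, then
$H^k(Z)$ is pure of weight $k$ \cite[8.2.4]{De}.
\item[(W3)] If $Z'\to Z$ is a surjective morphism of projective varieties,
then the kernel of $H^k(Z)\to H^k(Z')$ has weights $<k$ (this is
\cite[8.2.5]{De}, applied to a resolution of $Z'$).
\end{itemize}

\begin{prop}\label{boundary}
Suppose that $3g-3+n>0$ and $n>3i/2+1$. Then $H_i(\Mb_{g,n})$ is spanned by
classes pushed forward along the gluing maps \eqref{nonsep} and \eqref{sep}.
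\end{prop}

\begin{proof}
We first embed $\M_{g,n}$ as a Zariski open subset of a variety $Y$ with
$H^i_c(Y)=0$.

If $g=0$, send three marked points to $0,1,\infty$ and take $Y=\CC^{n-3}$.
Its compactly supported cohomology lies in degree $2n-6$. Since $n\ge4$, we
have $i<(2n-2)/3\le2n-6$.

If $g\ge1$, let $Y$ be the coarse space of the $(n-1)$-fold fiber power of
the punctured universal curve over the stack of smooth $1$-pointed curves. It
parameterizes smooth pointed curves $(\Sigma,p_1)$ with points
$p_2,\dots,p_n\in\Sigma-p_1$ that are allowed to coincide. The fibers of
$\pi\colon Y\to\M_{g,1}$ are the finite quotients
$(\Sigma-p_1)^{n-1}/\Aut(\Sigma,p_1)$. As $H^0_c(\Sigma-p_1)=0$, the
K\"unneth formula and passage to invariants show that $H^q_c$ of each fiber
vanishes for $q<n-1$. These groups are the stalks of $R^q\pi_!\Q$, so the
Leray spectral sequence gives $H^q_c(Y)=0$ for $q<n-1$. This range includes
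$q=i$.

In both cases $H^{i-1}_c(Y-\M_{g,n})\to H^i_c(\M_{g,n})$ is surjective, so
$H^i_c(\M_{g,n})$ has weights $<i$ by (W1). Let $\partial$ be the boundary of
$\Mb_{g,n}$, let $B$ be the disjoint union of the sources of the gluing maps,
and consider
\[
H^i(\Mb_{g,n})\longrightarrow H^i(\partial)\longrightarrow H^i(B).
\]
The kernel of the first map is a quotient of $H^i_c(\M_{g,n})$, so it has
weights $<i$. The kernel of the second has weights $<i$ by (W3). Hence the
kernel of the composite has weights $<i$, and by (W2) it is zero. Dually,
$H_i(B)\to H_i(\Mb_{g,n})$ is surjective.
\end{proof}

\section{Proof of Finite Generation}\label{proof}

\begin{prop}\label{span}
For all $i\ge 0$ and all $g,n$ with $2g-2+n>0$, the group $H_i(\Mb_{g,n})$ is
spanned by classes $c$ with $\col(c)\le3i/2+1$.
\end{prop}

\begin{proof}
We induct on the dimension $3g-3+n$, treating all $i$ at once. In dimension
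$0$ the space is $\Mb_{0,3}$, where one color suffices. Suppose that the
dimension is positive. If $n\le3i/2+1$, we are done because $\col(c)\le n$.

Otherwise Proposition \ref{boundary} applies. By the K\"unneth formula and
the inductive hypothesis, $H_i(\Mb_{g,n})$ is then spanned by classes of two
kinds:
\begin{itemize}
\item $\xi_*c$, where $\xi$ is of type \eqref{nonsep} and $\col(c)\le3i/2+1$;
\item $\xi_*(c_1\times c_2)$, where $\xi$ is of type \eqref{sep}, the class
$c_j$ has degree $i_j$ and satisfies $\col(c_j)\le3i_j/2+1$, and $i_1+i_2=i$.
\end{itemize}
Lemma \ref{gluing} gives the required bound for both, since
\[
(3i_1/2+1)+(3i_2/2+1)-1=3i/2+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n>C$, so that $n\ge4$ and $n>3i/2+1$. Each class in the spanning set of
Proposition \ref{span} has an admissible coloring with fewer than $n$ colors,
so it is supported on some $D_{ab}$. By \eqref{tripod}, it lies in the image
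of $f^*$ for a surjection $f\colon[n]\to[n-1]$. The module is therefore
generated by the finite-dimensional spaces $H_i(\Mb_{g,m})$ with $m\le C$.
\end{proof}

The other two theorems now follow as in \cite{To}.

\begin{proof}[Proof of Theorem \ref{hilbert}]
The three assertions hold for every $\FSop$ module that is finitely generated
in degree $\le C$. This follows from the work of Sam and Snowden
\cite[\S8.1]{SS}, and is stated in this form in \cite[Theorem 4.1]{PY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Submodules of finitely generated $\FSop$ modules are finitely generated
\cite[Corollary 8.1.3]{SS}. So $V$ is the cokernel of a map between finite
sums of representable modules $\Q\FS(-,[d])$. Take $N$ at least as large as
every $d$ that occurs. The counit is an isomorphism on these representable
modules, and $\Ind_N\Res_N$ is right exact, so the counit is an isomorphism
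on $V$.
\end{proof}

\section{Further Questions}\label{further}

\subsection{Sharpness of Theorem \ref{main}}

For even $i$, no smaller degree of generation works in all genera. For $i=0$
this is shown by $H_0(\Mb_{0,3})$. The other cases are covered by the next
proposition.

\begin{prop}
For $k\ge1$, the $\FSop$ module $n\mapsto H_{2k}(\Mb_{0,n})$ is not generated
in degree $\le3k$.
\end{prop}

\begin{proof}
We use Witten's genus $0$ $3$-spin classes
$W(e_1,\dots,e_n)\in H^*(\Mb_{0,n})$, where $e_j\in\{0,1\}$. They have the
following properties \cite[\S\S0.5--0.6]{PPZ}. The class $W(e_1,\dots,e_n)$
has degree $2(\sum e_j-1)/3$. Its pullback along a map \eqref{sep} is
$\sum_{e=0}^1W(\dots,e)\otimes W(1-e,\dots)$. The class $W(e_1,e_2,e_3)$ is
$1$ if $e_1+e_2+e_3=1$, and is $0$ otherwise. Finally, $W(1,1,1,1)\ne0$.

Put $w_k=W(1,\dots,1)\in H^{2k}(\Mb_{0,3k+1})$. The pullback of $w_{k+1}$
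along the map
\[
\Mb_{0,3k+1}\times\Mb_{0,3}\times\Mb_{0,4}\longrightarrow\Mb_{0,3k+4}
\]
that glues three curves in a chain is $w_k\otimes1\otimes w_1$. So
$w_k\neq0$ for all $k$, by induction. On the other hand $W(1,1,e)=0$, so
$w_k$ restricts to zero on every $D_{ab}$. Thus $w_k$ is a nonzero functional
on $H_{2k}(\Mb_{0,3k+1})$ that kills every class coming from fewer marked
points.
\end{proof}

\subsection{Remaining bounds}

We do not know the exact degree of generation for a given $g\ge1$. Nor does
the proposition show that Theorem \ref{hilbert} is sharp. Indeed, the
constituents of $H_{2k}(\Mb_{0,n})$ have at most $k+1$ rows \cite[\S4]{FP}.
Finally, our argument controls generators but not relations, so it leaves
open Tosteson's question of an effective $N$ in Theorem \ref{stability}. Can
$N$ also be taken linear in $i$ and independent of $g$?

\end{document}
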